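\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{tikz}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\leg}{{\ast}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\re}{Re}

\title[Strata of meromorphic differentials via cyclic words]{Connected components of strata of meromorphic differentials via cyclic words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 32G15. Secondary: 30F30}
\keywords{Meromorphic differentials, translation surfaces, strata, ribbon graphs}

\begin{document}

\begin{abstract}
Boissy classified the connected components of the strata of meromorphic differentials. They are told apart by a rotation number in genus one, and by hyperellipticity and a parity in higher genus. We give a short elementary proof of the whole classification.

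A differential is encoded by cyclic words, which change by a simple rule when a saddle connection turns across the vertical. This rule yields a normal form depending on $g$ integers, and four relations between normal forms. The classification in every positive genus is read off from them.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Integrating a meromorphic one-form on a compact Riemann surface gives a flat metric, in which the zeroes are cone points and the poles are ends of infinite area. These \emph{translation surfaces with poles} arise as rescaled limits of degenerating Abelian differentials. Those with zeroes of orders $n_1,\dots,n_r>0$ and poles of orders $p_1,\dots,p_s>0$ form the stratum
$$\HH=\HH(n_1,\dots,n_r,-p_1,\dots,-p_s).$$
Throughout, $n=\sum n_i$ and $p=\sum p_j$, so that the genus $g$ satisfies $n=p+2g-2$. We assume $p\geq 2$, since the residue theorem forbids $p=1$, and $g\geq 1$, since strata of genus zero are connected.

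The components of holomorphic strata were found by Kontsevich and Zorich \cite{KZ}, and those of strata of quadratic differentials by Lanneau \cite{Lan}. The meromorphic case is due to Boissy \cite{Boi}. Our aim is to give a simpler proof of his two theorems. The invariants that they mention are recalled in Sections~\ref{sec:genus1} and~\ref{sec:invariants}.

\begin{theorem}[Boissy]\label{MT1}
Let $g=1$ and $\delta=\gcd(n_1,\dots,n_r,p_1,\dots,p_s)$. The rotation number is a bijection from the set of connected components of $\HH$ to the set of positive divisors of $\delta$ other than $n$. Thus every divisor occurs, except for $\delta$ itself when $r=s=1$.
\end{theorem}

The stratum is of \emph{hyperelliptic type} if each of the lists $(n_i)$ and $(p_j)$ consists of one even number or of two equal numbers. It is of \emph{even type} if every $n_i$ is even and, in addition, every $p_j$ is even or $(p_j)=(1,1)$.

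\begin{theorem}[Boissy]\label{MT2}
Let $g\geq 2$.
\begin{enumerate}
\item For $p$ odd, $\HH$ has exactly one connected component.
\item Let $g=p=2$. A stratum of hyperelliptic type has two components. Exactly one of them is hyperelliptic, and their spin structures have opposite parities. Any other stratum is connected.
\item Let $g>2$ or $p>2$. The number of hyperelliptic components is one if $\HH$ is of hyperelliptic type, and zero otherwise. The number of nonhyperelliptic components is two if $\HH$ is of even type, in which case their spin structures have opposite parities, and one otherwise.
\end{enumerate}
\end{theorem}

We know of two earlier proofs. Boissy settles genus one by Abel's theorem and a monodromy computation. He then transplants paths from genus one strata into surfaces of higher genus, and combines this with relations taken from \cite{Lan} to classify the strata with a single zero. The other strata are treated by adjacency. More recently, Apisa and Aygun \cite{AA} recovered the result within their classification for $k$-differentials. They use the multi-scale compactification and an analysis of prong matchings.

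The proof below constructs just one nontrivial path of flat surfaces (Lemma~\ref{lem:flip}). From there, the upper bound on the number of components is a short computation with words, summarized in Proposition~\ref{prop:main}. It treats all strata at once and does not use their boundaries. Theorem~\ref{MT2} no longer depends on Theorem~\ref{MT1} or on Lanneau's relations, and strata with a single zero need no classification of their own. We assume only the classical facts stated in Sections~\ref{sec:classical} and~\ref{sec:spin} and, in genus one, the periodicity lemma of Fine and Wilf.

Several ideas are borrowed. The plan of merging zeroes and removing handles, and the invariants, come from \cite{KZ,Lan,Boi}. Our relations (R1) and (R2) are word versions of relations used in \cite{Lan} and \cite[Section~6]{Boi}. Relations (R3) and (R4) replace the appeal to genus one that Chen and Gendron \cite{CG} call the gcd-trick. Our diagrams record the strip decomposition that underlies Boissy's infinite zippered rectangles. Diagrams and flips are a form of the ribbon graphs and mutations of Haiden, Katzarkov and Kontsevich \cite{HKK}. They are dual to the mixed-angulations and flips that Barbieri, M\"oller, Qiu and So \cite{BMQS} relate to connected components. What we add is the direct determination of the flip classes. For holomorphic strata, combinatorial proofs in terms of Rauzy classes are given in \cite{Fic,DS}.

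The paper is arranged as follows.
\begin{itemize}
\item Section~\ref{sec:flat} encodes surfaces by cyclic words.
\item Section~\ref{sec:tools} establishes the normal form and the four relations.
\item Section~\ref{sec:genus1} proves Theorem~\ref{MT1}.
\item Section~\ref{sec:invariants} evaluates the higher genus invariants on the normal form.
\item Section~\ref{sec:higher} proves Theorem~\ref{MT2}.
\end{itemize}

\section{Flat structures defined by cyclic words}\label{sec:flat}

\subsection{Diagrams}

\begin{definition}
A \emph{diagram} is a finite collection of cyclic words, one of which is called the \emph{main word}, such that:
\begin{itemize}
\item each letter occurs, in total, either once (a \emph{leg}) or twice (an \emph{edge}, whose two occurrences are its \emph{ends});
\item the graph formed by the words and the edges is connected;
\item the occurrences can be marked \emph{right} and \emph{left}, alternately around each word, so that the ends of each edge get opposite marks.
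\end{itemize}
\end{definition}

The names of the letters are irrelevant, and all legs may be written $\leg$. A diagram with only one word is simply called a \emph{word}. Capital letters denote words or possibly empty subwords, and $|U|$ is the length of $U$. A \emph{gap} is a position between two consecutive letters.

Walk forward along a word, and on reaching an end of an edge, jump to its other end and carry on from there. The closed walks so obtained are the \emph{faces} of the diagram. Each gap belongs to one face.

\subsection{The surfaces of a diagram}
Fix a marking of a diagram $D$ and, for each edge $e$, a parameter $\zeta_e\in\mathbb{C}$ with $\re\zeta_e>0$. For each edge take the strip $0\leq\re z\leq\re\zeta_e$, with base points $0$ and $\zeta_e$ on its two sides. For each leg take the half-plane $\re z\geq 0$ or $\re z\leq 0$, with base point $0$. We call these the \emph{pieces}. Each occurrence of a letter stands for a side of its piece, and its mark tells whether the piece lies to the right or to the left of that side.

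The base point divides a side into an upper and a lower ray. Whenever $y$ follows $x$ in a word, glue their upper rays if $x$ is marked right, and their lower rays otherwise. This defines a translation surface $S(D,\zeta)$. The words list the pieces counterclockwise around the cone points, and the gaps are the vertical rays issued from these points.

\subsection{Classical facts}\label{sec:classical}
The following facts describe the vertical trajectories of a meromorphic differential; see \cite[\S7 and \S11.4]{Str} or \cite[Sections~2.4 and~2.5]{HKK}.
\begin{itemize}
\item $S(D,\zeta)$ is a translation surface with poles. A word of length $2q+2$ gives a zero of order $q$ (a regular point if $q=0$). A face lists the half-strips and half-planes around a pole, which has order $q$ if the face has $2q-2$ legs.
\item Every translation surface with at least one zero and one pole is, after a rotation, of the form $S(D,\zeta)$. The pieces are obtained by cutting along the vertical rays issued from the zeroes.
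\end{itemize}
The parameters $\zeta$ range over a connected set, and reversing the marking rotates the surface by $\pi$. So a diagram determines a connected component of a stratum, and every component of $\HH$ is determined by some diagram. The choice of main word plays no role here.

In Section~\ref{sec:hyp} we also use that $\HH$ is a complex orbifold of dimension $2g+r+s-2$ (period coordinates, \cite[Theorem~2.1]{HKK}), in which the hyperelliptic surfaces form a closed analytic subset.

\section{Tools}\label{sec:tools}

\subsection{Flips}
The \emph{flip} of an edge $e$ is the substitution
\begin{equation}\label{flip1}
ex\cdots ey\ \longrightarrow\ ye\cdots xe,
\end{equation}
where $x,y\neq e$ are the letters that follow the ends of $e$. These ends may lie in the same word or in different words. If they are adjacent, the flip is instead
\begin{equation}\label{flip2}
eey\ \longrightarrow\ yee.
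\end{equation}
Flips generate an equivalence relation $\sim$ on diagrams.

\begin{lemma}\label{lem:flip}
Equivalent diagrams determine the same component of the same stratum.
\end{lemma}

\begin{figure}[htb]
\begin{tikzpicture}[scale=0.95]
\begin{scope}
\fill[gray!20] (-1.3,-1.2)--(0,-1.2)--(0,0)--(0.6,1)--(0.6,2.2)--(-1.3,2.2)--cycle;
\draw (0,-1.2)--(0,0) node {\tiny$\bullet$}--(0.6,1) node {\tiny$\bullet$}--(0.6,2.2);
\draw[dashed] (0,0)--(0,2.2);
\node at (-0.8,0.5) {$x$}; \node at (0.3,1.6) {$e$}; \node[left] at (0,0) {\small$0$};
\end{scope}
\begin{scope}[xshift=0.5cm]
\fill[gray!20] (1.9,-1.2)--(0,-1.2)--(0,0)--(0.6,1)--(0.6,2.2)--(1.9,2.2)--cycle;
\draw (0,-1.2)--(0,0) node {\tiny$\bullet$}--(0.6,1) node {\tiny$\bullet$}--(0.6,2.2);
\draw[dashed] (0.6,1)--(0.6,-1.2);
\node at (1.4,0.5) {$y$}; \node at (0.3,-0.6) {$e$}; \node[right] at (0.6,1) {\small$\zeta$};
\end{scope}
\draw[->] (3,0.5)--(4,0.5);
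\begin{scope}[xshift=6.5cm]
\fill[gray!20] (-1.9,-1.2)--(0,-1.2)--(0,0)--(-0.6,1)--(-0.6,2.2)--(-1.9,2.2)--cycle;
\draw (0,-1.2)--(0,0) node {\tiny$\bullet$}--(-0.6,1) node {\tiny$\bullet$}--(-0.6,2.2);
\draw[dashed] (-0.6,1)--(-0.6,-1.2);
\node at (-1.4,0.5) {$x$}; \node at (-0.3,-0.6) {$e$}; \node[left] at (-0.6,1) {\small$\zeta$};
\end{scope}
\begin{scope}[xshift=7cm]
\fill[gray!20] (1.3,-1.2)--(0,-1.2)--(0,0)--(-0.6,1)--(-0.6,2.2)--(1.3,2.2)--cycle;
\draw (0,-1.2)--(0,0) node {\tiny$\bullet$}--(-0.6,1) node {\tiny$\bullet$}--(-0.6,2.2);
\draw[dashed] (0,0)--(0,2.2);
\node at (0.8,0.5) {$y$}; \node at (-0.3,1.6) {$e$}; \node[right] at (0,0) {\small$0$};
\end{scope}
\end{tikzpicture}
\caption{A flip. The two regions are glued along $[0,\zeta]$. The solid vertical rays keep their gluings throughout.}
\label{fig:flip}
\end{figure}

\begin{proof}
Write $\zeta=\zeta_e$, and choose the marking so that the end of $e$ written first has base point $0$. Cut the strip of $e$ along $[0,\zeta]$.

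In case \eqref{flip1}, merge the upper half with the piece of $x$, along the ray going up from $0$. Merge the lower half with the piece of $y$, along the ray going down from $\zeta$ (Figure~\ref{fig:flip}). The sides $x$ and $y$ are now replaced by broken lines, made of the ray going down from $0$, the segment $[0,\zeta]$ and the ray going up from $\zeta$. Move $\zeta$ in a straight line to $\sqrt{-1}$ and then to $\sqrt{-1}-\varepsilon$, keeping all gluings. If $\varepsilon$ is small compared with the widths of the other strips, no piece degenerates, and this is a path in the stratum.

At the end of the path, the ray going down from $\zeta$ cuts a half-strip off the piece of $x$, and the ray going up from $0$ cuts one off the piece of $y$. These halves form a new strip $e$. The sector at $0$ that read $ex$ now reads $ye$, and the sector at $\zeta$ that read $ey$ now reads $xe$.

In case \eqref{flip2}, the upper half of the strip closes up into a half-infinite cylinder bounded by $[0,\zeta]$. Treat the lower half as before, and rotate and rescale the cylinder along with its boundary. At the end the cylinder lies below $[0,\zeta]$. Cut open along a vertical ray, it becomes the lower half of the new strip, and the word reads $yee$.
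\end{proof}

\subsection{Breaking up a zero and bubbling a handle}\label{sec:operations}
Cut the main word $W$ of a diagram at two gaps, so that $W=UV$ with $|U|$ and $|V|$ odd. We define two operations, named after the surgeries of \cite{KZ}, using new letters $e,a,b$.
\begin{itemize}
\item If $|U|=2q+1\geq3$ and $|V|\geq 3$, we \emph{break off a zero of order $q$} by replacing $W$ with the two words $(eU)(eV)$. The second one is the new main word.
\item If $W$ is the only word and $|U|=2k-1$, we \emph{bubble a handle} by replacing $W$ with $W\oplus k=abUabV$.
\end{itemize}
A face that went through one of the two cuts now makes a detour along the new edges and resumes where it left off. So both operations preserve the orders of the poles. Geometrically, they slit the surface along two vertical rays and fill each slit with one half-strip, or with two half-strips side by side.

\begin{lemma}\label{lem:slide}
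Up to equivalence, the result of either operation depends only on $|U|$ and on the equivalence class of the initial diagram.
\end{lemma}

\begin{proof}
A flip of $e$ gives $(exU')(eyV')\sim(eU'y)(eV'x)$. In any diagram, a flip of $b$ followed by a flip of $a$ gives
\begin{equation}\label{slide}
abx\cdots aby\ \sim\ ayb\cdots axb\ \sim\ xab\cdots yab.
\end{equation}
So the two cuts can be advanced together by one letter, and hence brought to any of their $|W|$ positions.

A flip of the initial diagram involves two gaps: those inside $ex$ and $ey$ in \eqref{flip1}, or inside $eey$ in \eqref{flip2}. It commutes with the operation if neither gap is a cut. This rules out at most four positions, so we are done if $|W|\geq 6$. Otherwise we are bubbling, and $W$ is one of $\leg\leg$, $ee$, $\leg\leg\leg\leg$, $ee\leg\leg$, $eeff$. No flip changes these cyclic words.
\end{proof}

Let $W$ be a word of length $2n+2$ with poles of orders $p_1,\dots,p_s$. Breaking off in turn zeroes of orders $n_1,\dots,n_{r-1}$ determines a component $\CC(W)$ of $\HH$, which depends only on the class of $W$.

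\begin{lemma}\label{lem:zeroes}
The component $\CC(W)$ does not depend on the numbering of the zeroes. Every component of $\HH$ is of this form.
\end{lemma}

\begin{proof}
Two consecutive breakings can be performed on disjoint subwords, and then they commute. Exchanging $n_{r-1}$ and $n_r$ only changes the main word. This proves the first claim.

In a diagram with several words, some edge $e$ joins the main word to another one. The \emph{contraction} $(eU)(eV)\to UV$ of this edge undoes a breaking. After $r-1$ contractions a single word remains.
\end{proof}

\subsection{Simplifying a word}
Two edges of a word \emph{cross} if the word can be written $aUbVaXbY$. The \emph{spans} of this expression are the positive integers $k=\frac12|UbV|$ and $l=\frac12|VaX|$. Flips perform Euclid's algorithm on them.

\begin{lemma}\label{lem:euclid}
A word $aUbVaXbY$ with spans $k,l$ is equivalent to $W\oplus\gcd(k,l)$ for some word $W$.
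\end{lemma}

\begin{proof}
We use induction on $k+l$. Reading words backwards exchanges $k$ and $l$, turns flips into inverse flips and preserves the conclusion. So assume $k\leq l$, and note that $|X|-|U|=2(l-k)$.

If $U$ is nonempty, a flip of $a$ moves the first letter of $U$ to the end of $V$, and the first letter of $X$ to the end of $Y$. The spans do not change. Repeating this, we reach $abVaXbY$ with $|V|=2k-1$ and $|X|=2(l-k)$. If $k=l$, this is $(VY)\oplus k$. Otherwise $X=xX'$, and one more flip of $a$ gives $aVbaX'bYx$, with spans $k$ and $l-k$.
\end{proof}

An \emph{ear} is a subword $E_q=e\,\leg^{2q-2}\,e$. It has length $2q$ and encloses a face giving a pole of order $q$. A flip of $e$ shows that an ear commutes with the next letter:
\begin{equation}\label{ear}
E_q\,y\ \sim\ y\,E_q .
\end{equation}

\begin{lemma}\label{lem:planar}
A word without crossing edges, with poles of orders $p_1,\dots,p_s$ numbered in any way, is equivalent to
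$$W_0=E_{p_1}\cdots E_{p_{s-1}}\,\leg^{2p_s-2}.$$
\end{lemma}

\begin{proof}
Write the word around a disk and draw the edges as disjoint chords. The faces are the regions of the disk. Open the word at a gap of the $s$-th face, so that the edges are nested like brackets. An innermost edge, with the legs it encloses, is an ear $E_{p_j}$ with $j<s$. Move it to the far left by \eqref{ear}, and repeat with the rest of the word. Finally, put the ears in order by \eqref{ear}.
\end{proof}

\subsection{The normal form and its relations}
Put $m_i=p+2i-2$, so that $m_1=p$ and $m_g=n$. A vector $\mathbf{k}\in\ZZ^g$ is \emph{admissible} if $0<k_i<m_i$ for all $i$. After $i-1$ bubblings, $W_0$ has become a word of length $2m_i-2$. So for admissible $\mathbf{k}$ we can set
$$\CC(\mathbf{k})=\CC(W_0\oplus k_1\oplus\dots\oplus k_g).$$
In particular, $\HH$ is nonempty.

\begin{proposition}\label{prop:main}
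Every component of $\HH$ is of the form $\CC(\mathbf{k})$. Each of the following substitutions preserves $\CC(\mathbf{k})$, provided that both vectors are admissible:
\begin{itemize}
\item[(R1)] $k_i\to m_i-k_i$;
\item[(R2)] $(k_i,k_{i+1})\to(k_i+1,k_{i+1}+1)$, if $k_{i+1}\neq k_i+1$;
\item[(R3)] $k_1\to k_1+p_j$, for any $j$;
\item[(R4)] $k_g\to k_g+n_j$, for any $j$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:zeroes}, every component comes from a word. By Lemmas~\ref{lem:euclid}, \ref{lem:planar} and~\ref{lem:slide} and induction on the length, this word is equivalent to one obtained from $W_0$ by bubbling handles. Comparing lengths shows that there are $g$ handles.

By Lemma~\ref{lem:slide}, it suffices to check each relation at the stage where the handles concerned are bubbled, and we may place the cuts as we like. Let $W$ be the word built before that stage.

(R1) The cyclic words $abUabV$ and $abVabU$ are equal.

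(R2) Write $k,l,m$ for $k_i,k_{i+1},m_i$, and suppose first that $l\geq k+2$. Since $l\leq m$, we can write $W=UxyVZ$ with $|U|=2k-1$ and $|V|=2(l-k-2)$. Advancing the handle $ab$ twice by \eqref{slide} gives
$$ab\;cd\;U\;ab\;xyV\;cd\;Z\ \sim\ cd\;ab\;Uxy\;ab\;V\;cd\;Z .$$
With $cd$ as the second handle, the left side is $W\oplus k\oplus l$ and the right side is $W\oplus(k+1)\oplus(l+1)$. If $l\leq k$, apply this case to the pair $(m-k-1,\,m+1-l)$ and use (R1) on both entries.

(R3) Admissibility forces $s\geq 2$. By Lemma~\ref{lem:planar} we may take $W=UE_{p_j}V$ with $|U|=2k_1-1$. By \eqref{ear},
$$ab\;U\;ab\;E_{p_j}V\ \sim\ ab\;UE_{p_j}\;ab\;V .$$
These words are $W\oplus k_1$ and $W\oplus(k_1+p_j)$.

(R4) Admissibility forces $r\geq2$, and allows us to write $W=xUQV$ with $|xU|=2k_g-1$ and $|Q|=2n_j+1$. Then
$$W\oplus k_g=ab\;xU\;ab\;QV,\qquad W\oplus(k_g+n_j)=x\;ab\;UQ\;ab\;V.$$
By Lemma~\ref{lem:zeroes} we may break off $Q$ first. This gives the diagrams
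$$(eQ)(ab\;xU\;ab\;eV)\quad\text{and}\quad(eQ)(x\;ab\;Ue\;ab\;V),$$
which are equivalent by \eqref{slide}.
\end{proof}

\subsection{A symplectic basis}
The \emph{index} $\Ind(\gamma)$ of a smooth closed curve avoiding the zeroes and poles is the number of turns made by its tangent vector in the translation charts. Homology will always be that of the compact surface.

\begin{lemma}\label{lem:basis}
Some surface in $\CC(\mathbf{k})$ has a symplectic basis of simple closed curves $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ with $\Ind(\alpha_i)=\Ind(\beta_i)=k_i$. If $(p_j)=(1,1)$, these curves can be taken disjoint from a vertical line joining the two poles.
\end{lemma}

\begin{proof}
Follow the construction of $\CC(\mathbf{k})$ with all parameters equal to $1$, and view each edge as the horizontal saddle connection in its strip. Let $abUabV$ be the word just after the $i$-th bubbling. Shorten $a$ by a small $\varepsilon_i$ at both ends, and close it up by the circular arc of radius $\varepsilon_i$ around the zero that sweeps the letters $bU$. Rounding the two corners gives $\alpha_i$. The tangent turns by $(2k_i+1)\pi$ along the arc and by $-\pi/2$ at each corner, so $\Ind(\alpha_i)=k_i$. Define $\beta_i$ likewise from $b$, with an arc of radius $2\varepsilon_i$ sweeping $Ua$. The two curves meet once, transversally, where this arc crosses $a$.

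The curves cross the vertical rays from the zero horizontally. When a later operation inserts half-strips along such a ray (Section~\ref{sec:operations}), prolong the curves horizontally across them. Indices and intersections are unchanged. If $\varepsilon_1\gg\dots\gg\varepsilon_g$, different pairs are disjoint, so we get a symplectic basis. If $(p_j)=(1,1)$, then $W_0=ee$, and no curve meets the middle line of the strip of $e$.
\end{proof}

\section{Genus one case}\label{sec:genus1}

\subsection{The rotation number}
For $g=1$, the \emph{rotation number} of a surface is $\gcd(\Ind(\alpha),\Ind(\beta),\delta)$, where $\alpha,\beta$ are simple closed curves forming a symplectic basis.

To see that it is an invariant, write the differential as $f(z)\,dz$ on $\mathbb{C}/\Gamma$. An essential simple closed curve $\gamma$ has index zero for $dz$, so $\Ind(\gamma)$ is the winding number of $f$ along $\gamma$. The orders of the zeroes and poles of $f$ are multiples of $\delta$, so winding numbers define a homomorphism $H_1(\mathbb{C}/\Gamma,\ZZ)\to\ZZ/\delta\ZZ$. The rotation number is the order of its cokernel. It is therefore independent of the basis and locally constant on $\HH$.

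\subsection{Connected components}
We use the lemma of Fine and Wilf \cite{FW}: a finite sequence that has periods $q$ and $q'$, and length at least $q+q'-1$, has period $\gcd(q,q')$.

\begin{proof}[Proof of Theorem~\ref{MT1}]
Here $n=p$, and the components are the $\CC(k)$ with $0<k<n$. By Lemma~\ref{lem:basis}, the rotation number of $\CC(k)$ is $\rho=\gcd(k,\delta)$. Its values are the divisors of $\delta$ other than $n$. It remains to prove that $\CC(k)=\CC(\rho)$.

Read from its second letter, the word $W_0\oplus k=abUabV$ becomes $bUabVa$, with spans $k$ and $n-k$. By Lemma~\ref{lem:euclid} it is equivalent to $W\oplus\gcd(k,n)$, where $W$ has the same length and poles as $W_0$. The normal form of $W$ thus has no handle, so $W\sim W_0$ and
\begin{equation}\label{gcd}
\CC(k)=\CC(\gcd(k,n)).
\end{equation}

By (R3) and (R4), each $p_j$ and each $n_j$ is a period of the sequence $\CC(1),\dots,\CC(n-1)$. Since $\sum p_j=\sum n_j=n$, the lemma of Fine and Wilf gives the periods $\gcd(p_1,\dots,p_s)$ and $\gcd(n_1,\dots,n_r)$. If one of them is $n$, the other is $\delta$. Otherwise both are at most $n/2$ and the lemma applies again. So $\delta$ is a period.

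Finally, $k/\rho$ is a unit modulo $\delta/\rho$, so it lifts to a unit $u$ modulo $n/\rho$, with $0<u<n/\rho$. Then $\CC(k)=\CC(\rho u)$ by periodicity, and $\CC(\rho u)=\CC(\rho)$ by \eqref{gcd}.
\end{proof}

\section{Hyperelliptic components and spin structure}\label{sec:invariants}

From now on $g\geq 2$.

\subsection{Hyperelliptic components}\label{sec:hyp}
A surface $(X,\omega)$ is \emph{hyperelliptic} if the compact Riemann surface $X$ has a hyperelliptic involution $\tau$ and $\tau^*\omega=-\omega$. A component is \emph{hyperelliptic} if all its surfaces are.

\begin{proposition}\label{prop:hyp}
If $\CC(\mathbf{k})$ is hyperelliptic, then $k_g=n/2$. A stratum of hyperelliptic type has a hyperelliptic component.
\end{proposition}

\begin{proof}
The component $\CC(\mathbf{k})$ has a diagram $D$ obtained by breaking zeroes off a word $abUabV$, with $|U|=2k_g-1$ and $|V|=2(n-k_g)-1$. As in \cite[Section~5.1]{Boi}, we look at generic parameters: give the strips distinct widths. The involution $\tau$ permutes the pieces, so it maps each strip to itself and exchanges its sides. It thus induces a symmetry of $D$ that respects the cyclic orders and exchanges the ends of every edge. Such a symmetry survives the contraction of an edge. Hence a rotation of the cyclic word $abUabV$ exchanges the two ends of $a$. This forces $|U|=|V|$, that is, $k_g=n/2$.

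Now let $\HH$ be of hyperelliptic type. Consider
$$y^2=P(x),\qquad \omega=x^{n/2}\,dx/y,$$
where $P$ is a squarefree polynomial of degree $2g+s$, with $P(0)=0$ if $r=1$ and $P(0)\neq0$ if $r=2$. These are hyperelliptic surfaces in $\HH$, with their zeroes over $x=0$ and their poles over $x=\infty$. The polynomial depends on $2g+r+s-1$ parameters. An isomorphism between two such surfaces covers a map $x\mapsto\lambda x$, and $\omega^2=x^n\,dx^2/P(x)$ determines $P$. So the family has dimension $2g+r+s-2=\dim\HH$. The hyperelliptic locus, being closed and analytic, therefore contains a component.
\end{proof}

\subsection{The parity of the spin structure}\label{sec:spin}
If all zeroes and poles have even order, the function $\Ind+1$ on simple closed curves induces a quadratic form on $H_1(X,\ZZ/2\ZZ)$; see \cite{Joh} and \cite[Section~3]{KZ}. Its Arf invariant
$$\sum_{i=1}^g(\Ind(\alpha_i)+1)(\Ind(\beta_i)+1)\pmod 2$$
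is the \emph{parity of the spin structure}. It does not depend on the symplectic basis, and is thus locally constant.

If the zeroes are even and $(p_j)=(1,1)$, the two ends are cylinders with opposite residues. Truncating them and gluing the two boundary circles gives a compact translation surface of genus $g+1$ with even zeroes. Following \cite{Boi}, the parity is defined as that of this surface. The choices form a connected family, so the parity is again well defined and locally constant.

\begin{proposition}\label{prop:spin}
In a stratum of even type, the parity of $\CC(\mathbf{k})$ is $k_1+\dots+k_g$ plus a constant that depends only on the stratum.
\end{proposition}

\begin{proof}
The basis of Lemma~\ref{lem:basis} contributes $\sum(k_i+1)^2\equiv g+\sum k_i$. If $(p_j)=(1,1)$, glue the truncated cylinders so that the vertical line of that lemma closes up. This line and the gluing circle complete the symplectic basis. Both have index zero, so they add $1$ to the sum.
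\end{proof}

\section{Higher genus case}\label{sec:higher}

We center the parameters by setting $c_i=k_i-m_i/2$. The $c_i$ are integers if $p$ is even, and lie in $\frac12+\ZZ$ if $p$ is odd. Admissibility reads $|c_i|\leq M_i$, where
$$M_1=\tfrac p2-1,\qquad M_{i+1}=M_i+1,\qquad M_g=\tfrac n2-1.$$
Relation (R1) changes the sign of an entry. Relation (R2) and its inverse add $1$ to, or subtract $1$ from, two adjacent \emph{unequal} entries.

\begin{lemma}\label{lem:arith}
By \textup{(R1)}, \textup{(R2)} and their inverses, an admissible vector $\mathbf{c}$ can be brought to $(\frac12,\dots,\frac12)$ if $p$ is odd. If $p$ is even, it can be brought to $(0,\dots,0,t)$, where
$$t=\begin{cases}
0&\text{if }\mathbf{c}=0,\\
1&\text{if }\sum c_i\text{ is odd},\\
2&\text{if }\sum c_i\text{ is even and }\mathbf{c}\neq0.
\end{cases}$$
\end{lemma}

\begin{proof}
Suppose that $i<g$ and $|c_i|\geq1$. Make $c_i$ positive. Make $c_{i+1}$ negative if $|c_{i+1}|=c_i$, and nonnegative otherwise. The two entries are now unequal, and subtracting $1$ from both keeps the vector admissible, since $M_{i+1}=M_i+1$. Doing this repeatedly, for $i=1,\dots,g-1$ in turn, we bring the first $g-1$ entries to $\frac12$ or to $0$.

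Now make the last entry $t$ nonnegative, and act on the last two entries by
\begin{align*}
(\tfrac12,t)&\to(-\tfrac12,t-1)\to(\tfrac12,t-1)&&\text{if }t\geq\tfrac32,\\
(0,t)&\to(-1,t-1)\to(1,t-1)\to(0,t-2)&&\text{if }t\geq3.
\end{align*}
We end with $t=\frac12$ or with $t\in\{0,1,2\}$. For $p$ even, the moves preserve the parity of $\sum c_i$ and never connect the zero vector to another vector. This determines $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT2}]
If $p$ is odd, then $\HH$ is connected by Proposition~\ref{prop:main} and Lemma~\ref{lem:arith}. It is of neither type, and it is not a hyperelliptic component, by Proposition~\ref{prop:hyp}, as $n$ is odd. This proves (1), and (3) for odd $p$.

Let $p$ be even, and let $\CC_t$ be the component given by $\mathbf{c}=(0,\dots,0,t)$. Every component is one of $\CC_0,\CC_1,\CC_2$. The last of these is defined only if $M_g\geq2$, that is, if $(g,p)\neq(2,2)$. By Proposition~\ref{prop:hyp}, neither $\CC_1$ nor $\CC_2$ is hyperelliptic.

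\begin{itemize}
\item If $\HH$ is of hyperelliptic type, it has a hyperelliptic component, which can only be $\CC_0$.

\item If $\HH$ is not of hyperelliptic type, then some $p_j\leq M_1$ or some $n_j\leq M_g$. So (R3) or (R4) takes the zero vector to a nonzero one, and $\CC_0$ equals $\CC_1$ or $\CC_2$.

\item If $\HH$ is of even type, the parity of $\CC_1$ is opposite to that of $\CC_0$ and $\CC_2$, by Proposition~\ref{prop:spin}.
\end{itemize}
For $g=p=2$, hyperelliptic type implies even type, so (2) is proved. To finish (3), we must show that $\CC_1=\CC_2$ when $M_g\geq2$ and $\HH$ is not of even type.

Suppose that some zero has odd order. As $n$ is even, there are at least two such zeroes, and one of them has order $q\leq n/2=M_g+1$. Then (R4) connects the admissible vectors
$$(0,\dots,0,1,-M_g)\quad\text{and}\quad(0,\dots,0,1,q-M_g).$$
Otherwise some pole has odd order and $p\geq4$, so that $M_1\geq1$. In the same way, some pole has odd order $q\leq M_1+1$, and (R3) connects
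$$(-M_1,1,0,\dots,0)\quad\text{and}\quad(q-M_1,1,0,\dots,0).$$
In both cases the two vectors are nonzero and their sums have opposite parities. By Lemma~\ref{lem:arith}, $\CC_1=\CC_2$.
\end{proof}

\end{document}
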